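\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The coarseness of complete and complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coarseness, Kuratowski graph, edge-disjoint packing}
\maketitle

\begin{abstract}
The coarseness of a graph is the largest number of its pairwise edge-disjoint non-planar subgraphs.
In 1969, Beineke and Guy found the coarseness of $K_{m,n}$ outside two families, $K_{3r+2,3s+1}$ and $K_{3r+2,3s+2}$, for which their bounds can differ by a linear term.
We give exact formulas for both families which hold for all but finitely many pairs $(r,s)$.
We also settle the last infinite family of complete graphs, so that the coarseness of $K_n$ is determined for every $n\ne 13,16,18$.
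\end{abstract}

\section{Introduction}
Divide the vertices of the complete graph $K_{3r}$ into $r$ triples.
The edges between any two triples form a copy of $K_{3,3}$, which gives $\binom r2$ edge-disjoint non-planar subgraphs.
Erd\H{o}s asked for the largest possible number of such subgraphs in a complete graph.
For any graph $G$ this number is called the {\it coarseness} of $G$ and is denoted by $\xi(G)$; see \cite{BC,Guy}.
The construction above wastes the edges inside the triples. For large $r$ one can do better by using copies of $K_5$, although they have more edges than $K_{3,3}$.

Guy and Beineke \cite{GB} determined $\xi(K_n)$ except for $n=13,18,21,24,27$ and $n=9k+7$, $k\ge1$. In each of these cases they left two possible values.
For complete bipartite graphs, they proved \cite{BG} that
$$\xi(K_{3r+\delta,3s+\ep})=rs+\min\{\fl{\ep r/3},\fl{\delta s/3}\}\quad\mbox{for }\delta,\ep\in\{0,1\}$$
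and that $\xi(K_{3r+2,3s})=rs+\fl{s/3}$ for $r\ge1$.
For the graphs $K_{3r+2,3s+1}$ and $K_{3r+2,3s+2}$ they obtained upper and lower bounds which, in general, do not agree even asymptotically.
For example, if $r=s$, then these bounds place $\xi-rs$ between $r/3$ and $8r/13$ in the first family, and between $7r/9$ and $32r/39$ in the second (up to additive constants).
The results are collected in \cite[pp.~121--122]{Harary}, and the problem is still recorded in this incomplete state in \cite{MW}.
For related questions on hypercubes see \cite{FG}.

Our main result (Theorem \ref{th-main}) gives the exact coarseness in both bipartite families, apart from finitely many cases.
In the example above, the correct values are $\fl{5r/9}$ and $\fl{(32r+4)/39}$ for all large $r$.

The proof has two steps.
First, we compare the degrees of the subgraphs with the degrees of $K_{m,n}$ modulo $3$.
This kind of counting goes back to Guy and Beineke. We obtain new inequalities from it, and they show which subdivisions of $K_5$ and $K_{3,3}$ should be used and in what numbers (Section 4).
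The second step is the completion lemma (Section 6), which splits all other edges into copies of $K_{3,3}$.
It follows the pattern of integral designs \cite{GJ,Wilson}: the obstruction is written as a sum of local relations.
Each relation is then realized on edges kept in reserve, as in the absorbing method \cite{BKLO}.

In the last section we find $\xi(K_n)$ for $n=21,24,27$ and for all $n=9k+7\ge25$ (Theorem \ref{th-2}).
For very large $n$ the latter value can also be deduced from general decomposition theorems such as \cite{BKLO}; our construction is explicit.
We do not determine $\xi(K_n)$ for $n=13,16,18$, and a finite (but large) set of complete bipartite graphs also remains open.

\section{Packings}
A {\it Kuratowski graph} is a subdivision of $K_5$ or $K_{3,3}$.
A {\it packing} of a graph $G$ is a partition of its edges into Kuratowski graphs and single edges; these are the {\it parts} of the packing.
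By Kuratowski's theorem, $\xi(G)$ is the largest number of Kuratowski graphs in a packing of $G$.

We write $e(G)$ for the number of edges of $G$.
The {\it cost} of a Kuratowski graph $H$ is $\gamma(H)=e(H)-9$, and the cost of a single edge is $1$.
If a packing of $G$ contains $k$ Kuratowski graphs, then
\begin{equation}\label{eq-cost}
e(G)=9k+\sum_H\gamma(H),
\end{equation}
where $H$ runs over all parts.
The parts of zero cost are the copies of $K_{3,3}$. We call them {\it blocks}.

Denote by $K(X,Y)$ the complete bipartite graph with sides $X$ and $Y$.
If $|X|$ and $|Y|$ are divisible by $3$, then $K(X,Y)$ splits into blocks.
In particular,
\begin{equation}\label{eq-mon}
\xi(K_{m+3,n})\ge\xi(K_{m,n})+\fl{n/3}\quad\mbox{and}\quad \xi(K_{n+3})\ge\xi(K_n)+\fl{n/3}.
\end{equation}

In Sections 3--7 we suppose that
$$m=3r+2,\qquad n=3s+\ep,\qquad \ep\in\{1,2\},\qquad r,s\ge1$$
(for $r=0$ or $s=0$ the graph $K_{m,n}$ is planar).
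The $m$ vertices on one side of $K_{m,n}$ are called {\it rows}, and the $n$ vertices on the other side are {\it columns}.
The number $\xi(K_{m,n})-rs$ is the {\it excess} of $K_{m,n}$.
By \eqref{eq-mon}, for fixed $\ep$ it is a non-decreasing function of $r$ and of $s$.

\section{Main result}
Define
$$x_1(r,s)=\min\left\{\fl{\frac{2s}{3}},\ \fl{\frac{r+4s}{9}},\ \fl{\frac{7r+8s+2}{24}}\right\},$$
$$x_2(r,s)=\min\left\{\fl{\frac{16r+16s+4}{39}},\ \fl{\frac{16r+12s+4}{33}},\ \fl{\frac{7r+4s+2}{12}}\right\}.$$
If $\ep=2$, then the two sides of $K_{m,n}$ play the same role, and we always assume that $r\le s$.

\begin{theorem}\label{th-main}
For all $r,s\ge 1$ (with $r\le s$ if $\ep=2$) we have
$$\xi(K_{3r+2,3s+\ep})\le rs+x_\ep(r,s).$$
Equality holds if $s\ge10^{10}$, and also if $\ep=1$ and $r\ge2s$.
Hence it holds for all but finitely many pairs $(r,s)$.
\end{theorem}

The first term in each minimum appears in the upper bounds of \cite{BG}, where the range $\ep=1$, $r\ge2s$ is also treated.
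We have made no attempt to reduce the constant $10^{10}$.

\section{Weights}
Let $H$ be a part in a packing of $K_{m,n}$.
A vertex of degree $1$ or $4$ in $H$ has weight $1$, and a vertex of degree $3$ has weight $0$.
A column of degree $2$ has weight $2$. A row of degree $2$ has weight $\theta$, where $\theta=1/2$ for $\ep=1$ and $\theta=2$ for $\ep=2$.
Denote by $\rho(H)$ the total weight of the rows of $H$ and by $\kappa(H)$ the total weight of its columns.

\begin{lemma}\label{l-w}
If a packing of $K_{m,n}$ contains $rs+x$ Kuratowski graphs, then
$$\sum_H\gamma(H)=3\ep r+6s+2\ep-9x,\qquad \sum_H\rho(H)\ge\ep m,\qquad \sum_H\kappa(H)\ge 2n.$$
\end{lemma}

\begin{proof}
The equality is \eqref{eq-cost}.
The degrees of a column in all parts add up to $m\equiv2\pmod3$, so its weights add up to at least $2$.
The same holds for rows if $\ep=2$.
If $\ep=1$, then every row has degree $1$ or $4$ in some part, or degree $2$ in at least two parts. So its weights add up to at least $1$.
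\end{proof}

\begin{prop}\label{p-upper}
The excess of $K_{m,n}$ is at most $x_\ep(r,s)$.
\end{prop}

\begin{proof}
Consider the vector $(\gamma,\rho,\kappa)$ of a part.
For a single edge it is $(1,1,1)$.
In a Kuratowski graph, every subdividing row contributes $(1,\theta,0)$ and every subdividing column contributes $(1,0,2)$.
There are no other contributions for a subdivision of $K_{3,3}$.
A subdivision of $K_5$ with $i$ branch rows has at least $\binom i2$ subdividing columns and at least $\binom{5-i}2$ subdividing rows.
When both numbers are minimal, the vectors for $i=0,\dots,5$ are
$$(11,10\theta,5),\ (7,1+6\theta,4),\ (5,2+3\theta,5),\ (5,3+\theta,8),\ (7,4,13),\ (11,5,20).$$
Thus the vector of every part is a sum of some of these nine vectors, with repetitions allowed.
Each of the nine satisfies
$$\rho\le\gamma,\qquad 2\rho+\kappa\le3\gamma,\qquad \rho+4\kappa\le8\gamma\qquad\mbox{if }\ep=1,$$
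$$5\rho+5\kappa\le13\gamma,\qquad 3\rho+5\kappa\le11\gamma,\qquad \rho+4\kappa\le8\gamma\qquad\mbox{if }\ep=2.$$
We sum these inequalities over all parts and apply Lemma \ref{l-w}.
For $\ep=1$ we get
$$3x\le2s,\qquad 9x\le r+4s,\qquad 24x\le7r+8s+2,$$
and for $\ep=2$ we get
$$39x\le16r+16s+4,\qquad 33x\le16r+12s+4,\qquad 12x\le7r+4s+2.\qedhere$$
\end{proof}

Besides blocks, our packings will have parts of five types. These parts are called {\it pieces}.
\begin{enumerate}
\item[(E)] A single edge. Here $(\gamma,\rho,\kappa)=(1,1,1)$.
\item[(A)] A subdivision of $K_{3,3}$. One side consists of three rows $a,b,c$, and the other of a row $z$ and two {\it branch columns}. Each of the edges $za,zb,zc$ is subdivided by a column. Here $(\gamma,\rho,\kappa)=(3,0,6)$.
\item[(P)] The smallest subdivision of $K_5$ with four branch rows and one branch column. Here $(\gamma,\rho,\kappa)=(7,4,13)$.
\item[(Q)] The smallest subdivision of $K_5$ with three branch rows and two branch columns. It is used only for $\ep=2$, and $(\gamma,\rho,\kappa)=(5,5,8)$.
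\item[(Q$'$)] The same with rows and columns interchanged. It is used only for $\ep=2$, and $(\gamma,\rho,\kappa)=(5,8,5)$.
\end{enumerate}

\begin{lemma}\label{l-list}
Let $r\ge2$, $s\ge18$ and $x=x_\ep(r,s)$. If $\ep=1$, suppose also that $x_1(r-1,s)<x$.
Then there is a list of pieces of at most three types such that
\begin{equation}\label{eq-list}
\sum\gamma=mn-9(rs+x),\qquad\sum\rho=\ep m,\qquad\sum\kappa=2n.
\end{equation}
If $\ep=1$, the types are among {\rm E, P, A}.
If $\ep=2$ and type {\rm A} occurs, then the other pieces have types {\rm E} and {\rm P}, and the number of each is even.
\end{lemma}

\begin{proof}
For $\ep=1$ we take the following numbers of pieces:
$$\mathrm{E}:\ 7r+8s+2-24x,\qquad \mathrm{P}:\ 6x-r-2s,\qquad \mathrm{A}:\ r+4s-9x.$$
They satisfy \eqref{eq-list}.
The first and the third are non-negative by the definition of $x$.
Since $x_1(r-1,s)<x$, either the third is $0$ or the first is at most $6$.
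In the former case the second number equals $2s-3x\ge0$.
In the latter case it is positive, because $\sum\rho=3r+2\ge8$.

For $\ep=2$ we use the first line of the following table whose condition holds.
$$\begin{array}{l|lll}
3x\ge2s&\mathrm{E}:16r+16s+4-39x&\mathrm{Q}:3x-2r&\mathrm{Q}':3x-2s\\
9x\ge2r+4s&\mathrm{E}:16r+12s+4-33x&\mathrm{P}:2s-3x&\mathrm{Q}:9x-2r-4s\\
\mbox{otherwise}&\mathrm{E}:14r+8s+4-24x&\mathrm{P}:6x-2r-2s&\mathrm{A}:2r+4s-9x
\end{array}$$
Substitution gives \eqref{eq-list} in each line.
All entries except $6x-2r-2s$ are non-negative by the definition of $x$, the choice of the line and the inequality $r\le s$.
For $r\ge2$ and $s\ge18$, each of the three fractions defining $x_2(r,s)$ is at least $(r+s+2)/3$.
Hence $3x\ge r+s$, and the remaining entry is non-negative too.
\end{proof}

\section{Examples}
The examples in this section give Theorem \ref{th-main} in the boundary cases, and the first of them is needed in the general case as well.

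\subsection{Five rows}
Let the rows be $0,1,2,3,4$, and let $T$ be an oriented simple graph on them.
Write $d(y)$ for the out-degree of $y$ in $T$.
Take $h$ pieces of type P with branch rows $1,2,3,4$. Each of them gets seven columns of its own, and the fifth edge of its branch column is left as a single edge.
For every arc $z\to z'$ of $T$ we want a piece of type A in which $\{a,b,c\}$ is the complement of $\{z,z'\}$.
We give it three subdividing columns of its own; its branch columns are chosen below.

The {\it label} of a subdividing column is the pair of rows which it joins in its piece.
The other three edges of this column are still unused, and they go to the complement of the label.
Put
$$N(y,z)=\begin{cases}d(y)+d(z)+h&\mbox{if }0\notin\{y,z\},\\ d(y)+d(z)&\mbox{if }0\in\{y,z\}.\end{cases}$$
The number of columns labelled $\{y,z\}$ is $N(y,z)-1$ if $y,z$ are joined by an arc, and $N(y,z)$ otherwise.

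Suppose that all numbers $N(y,z)$ are divisible by $3$.
For each arc $z\to z'$ we take two columns labelled $\{z,z'\}$ as the branch columns of its piece.
The number of remaining columns with any given label is divisible by $3$, so their unused edges split into blocks.
We obtain a packing, and \eqref{eq-cost} gives the number of its Kuratowski graphs.

\begin{exmp}\label{ex-strip}
Let $h=0$, and let the arcs be $0\to1$, $0\to2$, $0\to3$.
Then $K_{5,9}$ splits into three pieces of type A and one block.
This block joins the rows $1,2,3$ to the three columns labelled $\{0,4\}$.

Now let $R$ be any set of $3r+2$ rows, let $\Omega$ be any pair of them, and let $Y$ be a set of nine columns.
Apply the construction to five rows of $R$, with $\Omega$ in place of $\{0,4\}$.
We find a triple $Y'\subset Y$ such that {\it the edges of $K(R,Y)$ outside $K(R\setminus\Omega,Y')$ split into three pieces of type {\rm A} and blocks}.
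We call this a {\it strip omitting} $\Omega$, and we call the columns of $Y'$ its {\it free} columns.
In particular, adding nine columns raises the excess by at least $1$, in agreement with the value of $\xi(K_{3r+2,3s})$ found in \cite{BG}.
\end{exmp}

\begin{exmp}\label{ex-five}
Let $h=1$, and let the arcs be $1\to2\to3\to4\to1$, $0\to1$, $0\to2$.
All numbers $N(y,z)$ equal $3$. We get a packing of $K_{5,25}$ of cost $26$, so $\xi(K_{5,25})\ge11$.

Let $h=2$, and take all arcs $i\to i+1$ and $i\to i+2$ (modulo $5$) except $0\to2$.
All numbers $N(y,z)$ equal $3$ or $6$. We get a packing of $K_{5,41}$ of cost $43$, so $\xi(K_{5,41})\ge18$.

Adding strips and triples of columns, we see that the excess of $K_{5,3s+1}$ is at least $\fl{(s+1)/3}$ for $s\ge8$, and the excess of $K_{5,3s+2}$ is at least $\fl{(s+2)/3}$ for $s\ge13$.
These numbers are the third terms of $x_1(1,s)$ and $x_2(1,s)$.
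So equality holds in Theorem \ref{th-main} for $r=1$ and $s\ge13$.
\end{exmp}

\subsection{Many rows}
The next example recovers the value from \cite{BG} for $r\ge2s$. We include it to make the proof complete.

\begin{exmp}\label{ex-rows}
Index the rows and the columns of $K_{10,10}$ by ${\mathbb Z}_{10}$.
The ten blocks $K(\{i,i+1,i+2\},\{i+3,i+6,i+9\})$ cover all edges except a perfect matching.

Index the columns of $K_{11,7}$ by ${\mathbb Z}_7$ and put $T_i=\{3i,3i+1,3i+2\}$, so that $T_7=T_0$ and $T_i\cap T_{i+1}=\emptyset$.
Assign $1,2,1,2,1,2,1$ rows to the sets $T_0\cup T_1,\dots,T_6\cup T_7$, respectively, and assign the last row to $T_0$.
Each of the seven triples receives three rows. This gives seven edge-disjoint blocks.

Let $\ep=1$ and $r\ge2s$.
Fix two rows $\omega_1,\omega_2$ and one column $\omega$, and divide the other rows and columns into triples. The pairs of triples give $rs$ blocks.
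Choose $\fl{s/3}$ disjoint groups, each consisting of six row triples and three column triples.
The $18$ blocks inside a group can be replaced by $20$.
To do this, apply the first construction twice: to the nine columns and $\omega$, and to one half of the rows together with $\omega_i$ ($i=1,2$). Choose the uncovered matching to contain $\omega_i\omega$.
If $s\equiv2\pmod3$, take one more group of three row triples and two column triples. Using $\omega_1,\omega_2,\omega$ and the second construction, replace its $6$ blocks by $7$.
Thus the excess is at least $\fl{2s/3}\ge x_1(r,s)$.
\end{exmp}

\section{Completion Lemma}
We say that a bipartite graph is {\it divisible} if all its degrees are divisible by $3$ and the number of its edges is divisible by $9$.
This is necessary for splitting the graph into blocks.
It becomes sufficient after adding a suitable reserve of edges.

\begin{lemma}\label{l-comp}
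Let $D$ be a divisible bipartite graph whose set of rows $R$ has at least $7$ elements.
There are $6$-element sets $W_1,\dots,W_t\subset R$, with $t\le\binom{|R|}3$, having the following property.
If $Y_1,\dots,Y_t$ are disjoint triples of new columns, then
$$D\cup K(W_1,Y_1)\cup\dots\cup K(W_t,Y_t)$$
splits into blocks.
\end{lemma}

\begin{proof}
Let $V$ be the vector space over ${\mathbb Z}_3$ whose basis is the set of all triples of rows.
Divide the neighbourhood of each column of $D$ into triples, and let $v\in V$ be the sum of all these triples.
A {\it relation} is a vector $S+T-S'-T'$, where $\{S,T\}$ and $\{S',T'\}$ are partitions of the same $6$-element set into triples.
We claim that $v$ lies in the span of the relations.

Let $f$ be a linear functional on $V$ which vanishes on all relations.
For distinct $y,z\in R$ and a pair $B\subset R\setminus\{y,z\}$, consider the difference
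$$f(B\cup\{y\})-f(B\cup\{z\}).$$
It has the same value for any two disjoint pairs $B$.
In a set of at least five elements, any two pairs are connected by a sequence of pairs in which consecutive members are disjoint.
So the difference is a number $\delta(y,z)$ independent of $B$.
Taking $B$ disjoint from three given rows $y,z,u$, we get $\delta(y,z)+\delta(z,u)=\delta(y,u)$.
Hence $\delta(y,z)=w(y)-w(z)$ for some function $w:R\to{\mathbb Z}_3$.
The number $f(T)-\sum_{y\in T}w(y)$ does not change when one element of a triple $T$ is replaced. Therefore it is a constant $\lambda$, and
$$f(v)=\lambda\,\frac{e(D)}3+\sum_{y\in R}w(y)\deg_D(y)=0.$$
This proves the claim.

The negative of a relation is a relation. Choosing a basis of the span among the relations, we can write
$$-v=\sum_{j=1}^t(S_j+T_j-S'_j-T'_j),\qquad t\le\dim V.$$
Put $W_j=S_j\cup T_j$.
Divide the neighbourhood of one column of $Y_j$ into $S_j,T_j$, and the neighbourhoods of the other two into $S'_j,T'_j$.
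Since $2=-1$ in ${\mathbb Z}_3$, the number of columns which use any given triple of rows is now divisible by $3$.
Grouping these columns in threes, we obtain the blocks.
\end{proof}

\section{Proof of Theorem \ref{th-main}}
First we explain how to place the pieces which are not of type A.
A vertex of degree $1$ or $4$ in a piece will be called a {\it port}.
Pieces of types E, P, Q, Q$'$ have $1,4,3,2$ row ports and $1,1,2,3$ column ports, respectively. All their other vertices have degree $2$.

\begin{lemma}\label{l-place}
Consider a list of pieces, none of type {\rm A}, with $\sum\rho=\ep\mu$ and $\sum\kappa=2\nu$ for some integers $\mu,\nu$.
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\ep=1$ and all pieces have type {\rm E} or {\rm P};
\item[(b)] $\ep=2$, $\mu\ge5$, all pieces have type {\rm E} or {\rm P}, and the number of each type is even;
\item[(c)] $\ep=2$ and there are at least $30$ pieces.
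\end{enumerate}
Then the pieces can be placed edge-disjointly in $K_{\mu,\nu}$ so that the number of used edges is congruent to $\ep$ modulo $3$ at every row, and equals $2$, $5$ or $8$ at every column.
\end{lemma}

\begin{proof}
We start with vertex-disjoint pieces and identify the column ports in pairs. If $\ep=2$, we also identify the row ports in pairs.
The numbers of ports to be paired are even, since the corresponding total weights are even.
The result has $\mu$ rows, $\nu$ columns and the required degrees.
We only have to ensure that no two ports of one piece are identified, and that no two pieces share both a row and a column.

In case (a), any pairing has these properties.

In case (b), divide the pieces into couples of the same type, and identify the rows of the two members of each couple.
There are at least two couples, because $\mu\ge5$.
Order them cyclically, and identify the column port of the second member of each couple with that of the first member of the next.

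In case (c), list the $2p\ge30$ row ports piece by piece and identify the $j$-th with the $(j+p)$-th. These two ports belong to different pieces.
Now each piece shares rows with at most four others, so each column port has at most $5\cdot3-1=14$ forbidden partners.
There are at least $30$ column ports. By Dirac's theorem, the graph of permitted pairs has a Hamilton cycle, and hence a perfect matching.
\end{proof}

By Proposition \ref{p-upper} and Example \ref{ex-rows}, it remains to show that the excess is at least $x=x_\ep(r,s)$ when $s\ge10^{10}$.
If $\ep=1$, we replace $r$ by the smallest positive integer giving the same value of $x_1(r,s)$. This is allowed because the excess is non-decreasing in $r$.
By Example \ref{ex-five}, we can assume that $r\ge2$.

Take the list from Lemma \ref{l-list}.
We shall split $K_{m,n}$ into these pieces and blocks. By \eqref{eq-cost} and \eqref{eq-list}, such a packing contains exactly $rs+x$ Kuratowski graphs.
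Note that the total number of edges in the pieces is congruent to $mn$ modulo $9$.

Write the number of pieces of type A as $3c+c_0$, where $c_0\in\{0,1,2\}$.
We place $3c$ of them in $c$ strips with disjoint sets of columns.
Each of the other $c_0$ will be placed by the following {\it borrowing} operation.
It receives three subdividing columns of its own.
We also take an unused block whose rows are the rows $a,b,c$ of the piece, and make two columns of this block the branch columns of the piece.
The remaining three edges of the block are added to the graph which still has to be split into blocks.

\subsection{The case $m<576$}
There are at most $\ep m<1152$ pieces not of type A, and each has $\kappa\le13$.
So \eqref{eq-list} implies that $c>\binom m3+2$.
In particular, type A occurs, and the other pieces satisfy condition (a) or (b) of Lemma \ref{l-place} with $\mu=m$.

Let $R$ be the set of all rows and let $C$ be the set of $n-9c$ columns outside the strips.
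Place the pieces not of type A in $K(R,C)$ by Lemma \ref{l-place}. This leaves exactly $3c_0$ columns of $C$ untouched.
Use them for the $c_0$ remaining pieces of type A. Each of these borrows a block from the free columns of a separate strip, chosen to omit two rows outside this block.

Let $D$ consist of the unused edges of $K(R,C)$ and of the borrowed blocks.
Since $|C|\equiv\ep$ and $|R|\equiv2\pmod3$, all degrees in $D$ are divisible by $3$.
The number of edges of $K_{m,n}$ which lie neither in $D$ nor in a piece is $c(9m-36)-9c_0$. Hence $e(D)$ is divisible by $9$.

Apply Lemma \ref{l-comp} to $D$.
For each set $W_j$ we take a new strip, let it omit two rows outside $W_j$ (here we use $m\ge8$), and take its free columns as $Y_j$.
The other strips omit arbitrary pairs.
In every strip, the edges still unused at the free columns join these three columns to a set of rows whose size is divisible by $3$. So they split into blocks.

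\subsection{The case $m\ge576$}
Every piece has $\rho\le8$, so there are at least $72$ pieces not of type A.
As long as at least $216$ of them remain, we remove $72$ pieces of the same type.
This divides them into lists ${\mathcal H}_0,{\mathcal H}_1,\dots,{\mathcal H}_k$, where ${\mathcal H}_0$ has between $72$ and $215$ pieces and every other list consists of $72$ pieces of one type.

By Lemma \ref{l-place}(a) or (c), we can place each list ${\mathcal H}_i$ on its own set of rows $R_i$ and its own set of columns $C_i$.
We add to $C_0$ the $3c_0$ subdividing columns of the remaining pieces of type A.
By \eqref{eq-list}, the sets $R_i$ partition the rows, and the sets $C_i$ partition the columns outside the strips.
We have $36\le|R_i|<1728$ and $|C_i|<1500$ for all $i$.
For $i\ge1$, both $|R_i|$ and $|C_i|$ are divisible by $9$.

Fix a pair of rows $\Omega\subset R_0$ and a set of $\ep$ columns $\Omega'\subset C_0$. Let all strips omit $\Omega$.
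The sizes of the sets $R_i^*=R_i\setminus\Omega$ and $C_i^*=C_i\setminus\Omega'$ are divisible by $3$.
Put
$$F_0=K(R_0,C_0),\qquad F_i=K(R_i\cup\Omega,\,C_i\cup\Omega')\setminus K(\Omega,\Omega')\quad(i\ge1).$$
These graphs are edge-disjoint.
The edges which lie in no $F_i$ and are not used in the strips form the graphs $K(R_i^*,Z_i)$, $i=0,\dots,k$. Here $Z_i$ consists of the sets $C_j^*$, $j\ne i$, and the free columns of all strips.
The number $|Z_i|$ is divisible by $3$, and
$$|Z_i|\ge\frac{n-1502}3>3\binom{1728}3+6.$$
The $c_0$ remaining pieces of type A take their rows in $R_0^*$ and borrow blocks from $K(R_0^*,Z_0)$, on disjoint triples of columns.

Let $D_i$ consist of the unused edges of $F_i$, together with the unused edges of the borrowed blocks if $i=0$.
By Lemma \ref{l-place}, all degrees in $D_i$ are divisible by $3$.
For $i\ge1$, the number
$$e(F_i)=|R_i||C_i|+2|C_i|+\ep|R_i|$$
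and the number of edges in ${\mathcal H}_i$ are divisible by $9$. So $D_i$ is divisible.
The edges outside $D_0$ and outside the pieces also come in multiples of $9$, and thus $D_0$ is divisible.

Next we remove the two rows of $\Omega$ from $D_i$, one after the other.
Divide the neighbours of such a row into triples; they are columns of $C_i$.
At each of these columns, at most $8$ edges to $R_i^*$ are used by pieces, and at most $2$ more were used for the other row of $\Omega$.
Since $|R_i^*|\ge34>3\cdot10+1$, for each triple there are two rows of $R_i^*$ which are still joined to all its columns.
Together with the given row they form a block, which we remove.

What remains of $D_i$ is a divisible graph with the set of rows $R_i^*$.
Apply Lemma \ref{l-comp} to it, choosing the triples $Y_j$ in $Z_i$ outside the borrowed blocks.
The rest of $K(R_i^*,Z_i)$ splits into blocks, since every triple of columns has lost $0$, $3$ or $6$ rows.
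Doing this for every $i$, we obtain the required packing. Theorem \ref{th-main} is proved.

\section{Complete graphs}
We use the following result of Guy and Beineke \cite{GB}: if $n\equiv1\pmod9$ and $n\ge19$, then $K_n$ splits into copies of $K_{3,3}$.
Together with the values found in \cite{GB}, the next theorem determines $\xi(K_n)$ for every $n\ne13,16,18$.

\begin{theorem}\label{th-2}
The coarseness of complete graphs satisfies:
\begin{enumerate}
\item[(1)] $\xi(K_n)=\fl{n(n-1)/18}$ if $n\equiv7\pmod9$ and $n\ge25$;
\item[(2)] $\xi(K_{21})=22$, $\xi(K_{24})=29$ and $\xi(K_{27})=37$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). The upper bound follows from \eqref{eq-cost}, so it is enough to find a packing of total cost $3$.
Let $S=\{1,1',2,2',3,3'\}$ be a set of six vertices.
The complete graph on the other $n-6$ vertices splits into blocks.
It remains to cover the edges meeting $S$. Put
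$$\begin{array}{lll}
L(1)=\{1',2,3\},&L(2)=\{1',2',3\},&L(3)=\{1',2',3'\},\\
L(1')=\{1,2',3'\},&L(2')=\{1,2,3'\},&L(3')=\{1,2,3\}.
\end{array}$$
The sets $L(i)$ and $L(i')$ are complementary in $S$.
The six stars joining $v\in S$ to $L(v)$ cover each edge $ii'$ twice and every other edge inside $S$ once.

Choose seven vertices $p_1,q_1,p_2,q_2,p_3,q_3,w$ outside $S$, and take the six blocks
$$K(\{i,p_i,q_i\},L(i)),\qquad K(\{i',p_i,q_i\},L(i')),\qquad i=1,2,3.$$
In the second block of each pair, replace the edge $ii'$ by the path $i,w,i'$.
We get six edge-disjoint Kuratowski graphs of total cost $3$. They cover all edges inside $S$ and all edges from $S$ to the seven chosen vertices.
The edges from $S$ to the remaining $n-13$ vertices split into blocks.

(2). First we recall the upper bound from \cite{GB}.
For a part $H$ in a packing of $K_{3r}$, let $\sigma(H)$ be the sum of the residues modulo $3$ of its degrees, taken in $\{0,1,2\}$.
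Then $\sigma(H)\le5\gamma(H)$ for every part, and $\sum\sigma(H)\ge6r$.
If the packing contains $\binom r2+x$ Kuratowski graphs, then its cost is $3r-9x$, and so $x\le r/5$.
This gives the three upper bounds.
By \eqref{eq-mon}, it remains to find $22$ edge-disjoint Kuratowski graphs in $K_{21}$.

Identify $15$ of the vertices with the pairs in the set $\{0,1,2,0',1',2'\}$.
The pairs containing a given element span a copy of $K_5$.
These six copies are edge-disjoint, and they cover all edges between intersecting pairs.
For $i,j\in{\mathbb Z}_3$ put
$$a_i=\{i+1,i+2\},\qquad b_j=\{(j+1)',(j+2)'\},\qquad c_{i,j}=\{i,j'\}.$$
The $45$ edges between disjoint pairs split into $15$ stars:
$$a_j\mbox{ is joined to }b_0,b_1,b_2;\qquad b_j\mbox{ is joined to }c_{0,j},c_{1,j},c_{2,j};$$
$$c_{i,j}\mbox{ is joined to }a_i,\ c_{i+1,j+1},\ c_{i+1,j+2}.$$
For each fixed $j$, the leaves of the five stars with centres $a_j,b_j,c_{0,j},c_{1,j},c_{2,j}$ partition the $15$ pairs.

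Denote the other six vertices by $p_j,q_j$, $j\in{\mathbb Z}_3$.
We extend each of the five stars corresponding to $j$ to a block by joining its leaves to $p_j$ and $q_j$.
This gives $15$ edge-disjoint blocks, and the six vertices $p_j,q_j$ span one more.
Altogether we have $6+15+1=22$ Kuratowski graphs.
\end{proof}

\end{document}
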